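\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\real}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of the Super Efimov Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three spinless fermions in the plane, with an attractive radial pair potential
tuned to a p-wave resonance, have infinitely many bound states. Gridnev proved
that the number $N(E)$ of levels below $-E$ satisfies
$N(E)/\ln|\ln E|\to 8/(3\pi)$ as $E\to0$, as Nishida, Moroz and Son had
predicted. We give a short, self-contained proof of this theorem. After two
linear conditions are imposed, a single kernel estimate reduces the
Birman--Schwinger form to a model form, and completing a square turns the model
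into a Dirichlet problem on an interval. The argument also gives the sharper law
$N(E)=\frac{8}{3\pi}\ln|\ln E|+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Three particles with short-range forces can have infinitely many bound states
although no two of them bind. Efimov \cite{efimov} found that this happens in
three dimensions when the pairs have a resonance at zero energy. Yafaev
\cite{yafaev} proved it, and Sobolev \cite{sobolev} showed that the number $N(E)$
of levels below $-E$ grows like a constant times $|\ln E|$.

Nishida, Moroz and Son \cite{nms} predicted a planar counterpart for three
spinless fermions at a p-wave resonance, and named it the super Efimov effect.
Here the levels approach zero doubly exponentially, and
\begin{equation}\label{limit}
\lim_{E\to0}\frac{N(E)}{\ln|\ln E|}=\frac{8}{3\pi}.
\end{equation}
Gridnev \cite{gridnev} proved (\ref{limit}) for bounded, attractive, radial
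potentials with exponential decay. Tamura \cite{tamura} later relaxed the
conditions on the potential. (We know that work through the account in
\cite{bbv}, and do not claim to cover its class of potentials.) The purpose of
this paper is to give a simpler proof of Gridnev's theorem. At no extra cost it
replaces exponential decay by a moment condition and gives a bounded remainder.

In \cite{gridnev} the off-diagonal part of the Faddeev operator is multiplied on
both sides by the inverse square root of the two-body part. The product is split
into a leading term and a remainder, and the difficulty is that the norms of both
diverge as $E\to0$. The leading term is simplified through a chain of equivalent
kernels. The remainder is cut into pieces, which are treated by Hilbert--Schmidt
and trace class estimates and several auxiliary limits.

We do not invert the two-body part, and work with the quadratic form instead. The
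proof rests on two observations. First, we may require the resonant component $u$
of a test function to have integral zero over the momentum $q$ of the third
particle. This costs at most two bound states, and it allows us to subtract from
the exchange kernel its value at zero momentum. One pointwise bound
(Lemma~\ref{lem:kernel}) then controls all the errors. Second, the errors that
fall on $u$ are at most a constant times $\int\kappa^2|u|^2dq$, where
$\kappa^2=q^2+E$. They need not be small, because they only change the two-body
weight $\kappa^2|\ln\kappa|$ into $\kappa^2(|\ln\kappa|\pm b)$, and the resulting
model is exactly solvable for every constant $b$.

Several ingredients are borrowed. The reduction to a Birman--Schwinger problem of
Faddeev type, and the use of Hilbert--Schmidt norms to discard finitely many
eigenvalues, follow \cite{yafaev,sobolev,gridnev}. The two-body threshold
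behavior goes back to Klaus and Simon \cite{ks}; we derive the little that we
need. The leading logarithmic kernel and the double logarithmic variable come from
\cite{nms} (see also \cite{lcg}) and are used in \cite{gridnev}. Splitting off a
singular part of finite rank is a familiar device in two dimensions \cite{simon},
and \cite{gridnev} also discards a finite rank operator from the leading term.

We use the following notation. Inner products are linear in the second argument,
and $\phi\otimes\psi$ is the operator $\phi\,(\psi,\cdot)$. The Hilbert--Schmidt
norm is $\|\cdot\|_{HS}$, and $\chi_\Omega$ is the indicator function of $\Omega$.
Constants denoted by $C$, and those implied by $O(\cdot)$, depend only on the
potential. The index $\ind\mathcal E$ of a Hermitian form $\mathcal E$ is the
supremum of the dimensions of the subspaces on which $\mathcal E$ is negative
definite. For the form of a self-adjoint operator it is the dimension of the
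spectral subspace of $(-\infty,0)$. The index is additive over direct sums, and
restriction to a subspace of codimension $n$ lowers it by at most $n$. If
$\mathcal E[f]\ge\mathcal E'[Yf]$ for all $f$ and some linear map $Y$, then
$\ind\mathcal E\le\ind\mathcal E'$.

\section{Main Result}\label{sec:2}

Let $r_1,r_2,r_3\in\mathbb R^2$ be the positions of the particles, and choose
units with $\hbar^2/m=1$. The pair potential $v$ is a radial Borel function with
\begin{equation}\label{assume}
v\le0,\qquad \|v\|_\infty<\infty,\qquad \int_{\mathbb R^2}|x|^4|v(x)|\,dx<\infty .
\end{equation}
This includes the potentials of \cite{gridnev}, for which
$|v(x)|\le\alpha_1e^{-\alpha_2|x|}$. In the Jacobi coordinates $x=r_2-r_3$,
$y=\frac2{\sqrt3}\bigl(r_1-\frac{r_2+r_3}2\bigr)$ the Hamiltonian without the
center of mass motion is
\begin{equation}
H=H_0+\sum_{i<j}v(r_i-r_j),\qquad H_0=-\Delta_x-\Delta_y .
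\end{equation}
The transposition of particles 2 and 3 acts as $(Jf)(x,y)=f(-x,y)$. The two cyclic
permutations act as $U$ and $U^{-1}=JUJ$, where
\begin{equation}\label{U}
(Uf)(x,y)=f\Bigl(-\tfrac12x+\tfrac{\sqrt3}2y,\;-\tfrac{\sqrt3}2x-\tfrac12y\Bigr).
\end{equation}
We consider $H$ on the antisymmetric space
$L^2_A=\{f\in L^2(\mathbb R^4):Jf=-f,\ Uf=f\}$.

A pair of fermions is described by $h(\lambda)=-\Delta+\lambda v$ on the space
$\mathfrak h$ of odd functions in $L^2(\mathbb R^2)$. The potential is \emph{tuned
to the zero energy p-wave resonance} if $h(1)\ge0$, while $h(\lambda)\ge0$ fails
for every $\lambda>1$. Let $N_z(H)$ be the number of eigenvalues of $H$ below
$-z^2$, counted with multiplicity.

\begin{theorem}\label{th:main}
Let $v$ satisfy (\ref{assume}) and be tuned to the zero energy p-wave resonance.
Then, as $z\to0^+$,
\begin{equation}\label{main}
N_z(H)=\frac8{3\pi}\ln|\ln z|+O(1).
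\end{equation}
In particular, $\lim_{z\to0}|\ln|\ln z^2||^{-1}N_z(H)=8/(3\pi)$.
\end{theorem}

We begin with the two-body problem. Put $w=|v|^{1/2}$ and
$\phi_p(x)=(2\pi)^{-1}w(x)\sin(p\cdot x)$ for $p\in\mathbb R^2$. If
$f\in\mathfrak h$, the unitary Fourier transform of $wf$ is $-i(\phi_p,f)$.
By (\ref{assume}) and the elementary bounds for the sine,
\begin{equation}\label{phi}
\|\phi_p\|\le C\min(1,|p|),\quad
\|\phi_p-\phi_{p'}\|\le C|p-p'|,\quad
\Bigl\|\phi_p-\frac{w\,p\cdot x}{2\pi}\Bigr\|\le Cp^2 .
\end{equation}
The Birman--Schwinger operator on $\mathfrak h$ is
\begin{equation}
k(\kappa)=w(-\Delta+\kappa^2)^{-1}w=\int\frac{\phi_p\otimes\phi_p}{p^2+\kappa^2}\,dp .
\end{equation}
The integral defines a compact operator for every $\kappa\ge0$. Indeed, the part
$p^2\le\Lambda$ converges in norm by (\ref{phi}), and the rest has norm at most
$\|v\|_\infty/\Lambda$ by Plancherel's theorem. For $0<\kappa\le\frac12$ we obtain
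from (\ref{phi})
\begin{equation}\label{delta}
\delta(\kappa):=k(0)-k(\kappa)
=\kappa^2\int\frac{\phi_p\otimes\phi_p}{p^2(p^2+\kappa^2)}\,dp\ge0,
\qquad \|\delta(\kappa)\|\le C\kappa^2|\ln\kappa| .
\end{equation}
Now $h(\lambda)\ge0$ holds exactly when $\lambda\|k(\kappa)\|\le1$ for all
$\kappa>0$. Hence the resonance condition says that $\|k(0)\|=1$. Let
$D(\kappa)=1-k(\kappa)$, which increases with $\kappa$, and let $P$ be the
orthogonal projection onto the kernel of $D(0)$.

\begin{lemma}\label{lem:P}
There is an orthonormal basis $\eta_1,\eta_2$ of $\Ran P$ and a number $\beta>0$
such that, when this basis is used to identify $\Ran P$ with $\mathbb C^2$,
\begin{equation}\label{Pphi}
P\phi_p=\beta p+O(p^2).
\end{equation}
\end{lemma}

\begin{proof}
In polar coordinates $(s,\theta)$ the space $\mathfrak h$ is the sum of the
sectors $f(s)e^{il\theta}$ with $l$ odd. On such a sector $k(0)$ has the kernel
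\[
w(s)\,\frac1{2|l|}\left(\frac{\min(s,s')}{\max(s,s')}\right)^{|l|}w(s')
\]
with respect to $s'ds'$; the middle factor is the Green function of
$-\partial_s^2-s^{-1}\partial_s+l^2s^{-2}$. For $|l|\ge3$ this kernel is at most
one third of the kernel for $|l|=1$. So the eigenvalue $1=\|k(0)\|$ occurs only
for $l=\pm1$. There the kernel is strictly positive on $\{w>0\}\times\{w>0\}$ and
zero elsewhere. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{rs}, the
norm of a compact nonnegative operator with strictly positive kernel is a simple
eigenvalue with a positive eigenfunction. Thus $\Ran P$ has an orthonormal basis
$\eta_j(x)=\eta(|x|)x_j/|x|$, $j=1,2$, with $\eta>0$ where $w>0$. The last bound in
(\ref{phi}) gives (\ref{Pphi}) with $\beta=(4\pi)^{-1}\int\eta\,w\,|x|\,dx>0$.
\end{proof}

\begin{lemma}\label{lem:D}
There are $c,C_1>0$ and $\rho_0\in(0,\frac12)$ such that for $0<\kappa\le\rho_0$
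\begin{align}
PD(\kappa)P&\le\kappa^2\bigl(\pi\beta^2|\ln\kappa|+C_1\bigr)P,\label{Dup}\\
D(\kappa)&\ge\kappa^2\bigl(\pi\beta^2|\ln\kappa|-C_1\bigr)P+c\,(1-P).\label{Dlow}
\end{align}
\end{lemma}

\begin{proof}
Let $u\in\Ran P$. By (\ref{Pphi}),
$|(\phi_p,u)|^2=\beta^2|p\cdot u|^2+O(|p|^3|u|^2)$ for $|p|\le1$. The error term
and the region $|p|>1$ contribute $O(\kappa^2|u|^2)$ to $(u,\delta(\kappa)u)$ in
(\ref{delta}). Therefore
\[
(u,\delta(\kappa)u)
=\kappa^2|u|^2\Bigl(\pi\beta^2\int_0^1\frac{s\,ds}{s^2+\kappa^2}+O(1)\Bigr)
=\kappa^2|u|^2\bigl(\pi\beta^2|\ln\kappa|+O(1)\bigr).
\]
Since $D(\kappa)=D(0)+\delta(\kappa)$ and $D(0)u=0$, this proves (\ref{Dup}).
Compactness of $k(0)$ gives $D(0)\ge2c(1-P)$ for some $c>0$. So for
$\xi\perp\Ran P$
\begin{align*}
\bigl(u+\xi,D(\kappa)(u+\xi)\bigr)
&\ge(u,\delta(\kappa)u)-2\|\delta(\kappa)\|\,|u|\,\|\xi\|+2c\|\xi\|^2\\
&\ge(u,\delta(\kappa)u)-\kappa^2|u|^2
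+\bigl(2c-\kappa^{-2}\|\delta(\kappa)\|^2\bigr)\|\xi\|^2 .
\end{align*}
By (\ref{delta}) the last bracket exceeds $c$ for small $\kappa$, which proves
(\ref{Dlow}).
\end{proof}

We turn to three particles. Let $\mathcal H$ be the space of functions in
$L^2(\mathbb R^4)$ that are odd in $x$. After a Fourier transform in $y$ we regard
$f\in\mathcal H$ as a function $q\mapsto f(q)\in\mathfrak h$. From now on
\begin{equation}
\kappa=\sqrt{q^2+z^2},\qquad \kappa'=\sqrt{q'^2+z^2}.
\end{equation}

\begin{lemma}\label{lem:BS}
For $z>0$ we have $\ind(H+z^2)=\ind\mathcal E_z$, where
\begin{equation}\label{E}
\mathcal E_z[f]=\int\bigl(f(q),D(\kappa)f(q)\bigr)\,dq+(f,Tf),\qquad f\in\mathcal H,
\end{equation}
and $T$ is the bounded self-adjoint operator with the operator-valued kernel
\begin{equation}\label{T}
T(q,q')=\frac{2\,\phi_{(q+2q')/\sqrt3}\otimes\phi_{(2q+q')/\sqrt3}}
{q^2+q'^2+q\cdot q'+\frac34z^2}.
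\end{equation}
For every $\varepsilon>0$ one can write $T=T_1+T_2$ with self-adjoint $T_1,T_2$,
where $\|T_2\|\le\varepsilon$ and $\|T_1\|_{HS}$ is bounded uniformly in $z$.
\end{lemma}

\begin{proof}
Put $R=(H_0+z^2)^{-1}$ and $X=\sqrt3\,w(x)R^{1/2}:L_A^2\to\mathcal H$. In an
antisymmetric state the three pairs have the same potential energy. So the form of
$H+z^2$ at $R^{1/2}\Phi$ equals $\|\Phi\|^2-\|X\Phi\|^2$. The operators $X^*X$ and
$XX^*$ are unitarily equivalent on the complements of their kernels, whence
\[
\ind(H+z^2)=\ind(1-X^*X)=\ind(1-XX^*).
\]
The projection of $\mathcal H$ onto $L^2_A$ is $\frac13(1+U+U^{-1})$, so
$XX^*=wR(1+U+U^{-1})w$. The operator $1-wRw$ gives the first term in (\ref{E}).
Let $T=-wR(U+U^{-1})w$. Since $U^{-1}=JUJ$ and $Jwf=-wf$, the two summands have
the same form on $\mathcal H$, and
\begin{equation}\label{Tform}
(f,Tf)=-2\iint\frac{(f(q),\phi_p)\,(\phi_{p'},f(q'))}{p^2+q^2+z^2}\,dp\,dq ,
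\end{equation}
where $(p',q')$ is the image of $(p,q)$ under the rotation in (\ref{U}). We use
$q'$ in place of $p$ as a variable of integration:
\[
p=-\frac{q+2q'}{\sqrt3},\quad p'=\frac{2q+q'}{\sqrt3},\quad dp=\tfrac43\,dq',
\quad p^2+q^2=\tfrac43(q^2+q'^2+q\cdot q').
\]
Since $\phi_{-p}=-\phi_p$, this gives (\ref{T}).

Let $T_2$ be the contribution of $p^2+q^2>\Lambda$ to (\ref{Tform}). Then
$\|T_2\|\le2\|v\|_\infty/\Lambda$, which is at most $\varepsilon$ for large
$\Lambda$. The kernel of $T_1=T-T_2$ is supported in a bounded set that depends
only on $\Lambda$. Its values have rank at most one, and their norms are at most
$C$ by (\ref{phi}). This bounds $\|T_1\|_{HS}$.
\end{proof}

We now define the leading term of $\mathcal E_z$. For $0<z<\rho<1$ let
\begin{equation}
\Omega=\{q:\kappa<\rho\},\qquad
\mathcal U=\Bigl\{u\in L^2(\Omega;\mathbb C^2):\int_\Omega u\,dq=0\Bigr\}.
\end{equation}
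Using $\mathbb C^2=\Ran P$ and extension by zero, we view $\mathcal U$ as a
subspace of $\mathcal H$. Let $\Pi(q)=q\otimes q/q^2$ be the projection of
$\mathbb C^2$ onto the direction of $q$, and let $q_<$ be the shorter of the
vectors $q,q'$. For $b\in\mathbb R$ and $u\in\mathcal U$ put
\begin{align}
\mathcal T[u]&=-\frac43\iint\bigl(u(q),\Pi(q_<)u(q')\bigr)\,dq\,dq',\\
\mathcal M_b[u]&=\pi\int\kappa^2\bigl(|\ln\kappa|+b\bigr)|u(q)|^2dq+\mathcal T[u].
\end{align}
Theorem~\ref{th:main} follows from the next two theorems, which are proved in
Secs.~\ref{sec:3} and \ref{sec:4}.

\begin{theorem}\label{th:model}
If $0<z<\rho<1$ and $|\ln\rho|+b>0$, then
\begin{equation}
\ind\mathcal M_b=2\,\#\Bigl\{n\ge1:\ n<\frac{4L}{3\pi}\Bigr\},\qquad
L=\ln\frac{|\ln z|+b}{|\ln\rho|+b}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:rem}
There are $b>0$ and $\rho\in(0,e^{-b})$, depending only on $v$, such that for all
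$z\in(0,\rho)$
\begin{equation}
\ind\mathcal M_b\le\ind\mathcal E_z\le\ind\mathcal M_{-b}+C .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $b$ and $\rho$ as in Theorem~\ref{th:rem}. By Theorem~\ref{th:model}, both
$\ind\mathcal M_b$ and $\ind\mathcal M_{-b}$ equal $\frac8{3\pi}\ln|\ln z|+O(1)$
as $z\to0$. By Lemma~\ref{lem:BS} so does $\ind(H+z^2)$. In particular this index
is finite, so the spectrum of $H$ below $-z^2$ consists of eigenvalues and
$N_z(H)=\ind(H+z^2)$.
\end{proof}

\section{Spectrum of the leading term}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Let $\theta$ be the polar angle of $q$, and write $\langle\cdot\rangle$ for the
average over $\theta$. Put
\[
\mu=\kappa^2(|\ln\kappa|+b),\qquad
t=\ln\frac{|\ln\kappa|+b}{|\ln\rho|+b},\qquad g(t,\theta)=2\pi\mu\,u(q).
\]
As $q$ moves from the boundary of $\Omega$ to the origin, $t$ increases from $0$
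to $L$, and $dq=\kappa\,d\kappa\,d\theta=\mu\,dt\,d\theta$. For fixed $z$ the
weight $\mu$ is bounded above and away from zero, so $u$ is square integrable
exactly when $g$ is. Define
\[
V(t)=\int_{|q'|>|q|}u(q')\,dq'=\int_0^t\langle g\rangle\,dt' .
\]
Then $V'=\langle g\rangle$ and $V(0)=0$, and the condition $\int u\,dq=0$ reads
$V(L)=0$. Thus $V$ lies in the Sobolev space $H_0^1((0,L);\mathbb C^2)$.

Write $2\Pi(q)=1+S$, where
\[
S=\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},
\qquad S^*=S,\quad S^2=1,\quad\langle S\rangle=0 .
\]
The regions $|q|<|q'|$ and $|q|>|q'|$ make complex conjugate contributions to
$\mathcal T[u]$. Hence
\[
\mathcal T[u]=-\frac43\real\int_0^L\bigl\langle(g,(1+S)V)\bigr\rangle\,dt
=-\frac43\real\int_0^L\bigl\langle(g,SV)\bigr\rangle\,dt ,
\]
because $2\real\int_0^L(V',V)\,dt=|V(L)|^2-|V(0)|^2=0$. The first term of
$\mathcal M_b[u]$ is $\frac12\int_0^L\langle|g|^2\rangle\,dt$. Completing the
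square gives
\[
2\mathcal M_b[u]=\int_0^L\Bigl(\bigl\langle|g-\tfrac43SV|^2\bigr\rangle
-\tfrac{16}9|V|^2\Bigr)dt .
\]
The angular average of $g-\frac43SV$ is $V'$. Separating it off, we arrive at the
identity
\begin{equation}\label{square}
2\mathcal M_b[u]=\int_0^L\Bigl(|V'|^2-\tfrac{16}9|V|^2\Bigr)dt
+\int_0^L\bigl\langle|g-V'-\tfrac43SV|^2\bigr\rangle\,dt .
\end{equation}
The last term is nonnegative. Moreover, every $V\in H^1_0((0,L);\mathbb C^2)$
arises from a function for which that term vanishes, namely
\begin{equation}\label{trial}
g=V'+\tfrac43SV .
\end{equation}
So $\ind\mathcal M_b$ is the index of $-d^2/dt^2-\frac{16}9$ on $(0,L)$ with
Dirichlet conditions, acting on $\mathbb C^2$-valued functions. Its eigenvalues are
$(\pi n/L)^2-\frac{16}9$, $n\ge1$, each of multiplicity two.
\end{proof}

\section{Bounds for the remainder}\label{sec:4}

We compare the kernel (\ref{T}) with its value at $q'=0$, $z=0$, which is
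\[
T_0(q)=2q^{-2}\,\phi_{q/\sqrt3}\otimes\phi_{2q/\sqrt3}.
\]
By (\ref{phi}) and (\ref{Pphi}),
\begin{equation}\label{T0}
\|T_0(q)\|\le\frac C{1+|q|},\qquad PT_0(q)P=\tfrac43\beta^2\,\Pi(q)+O(|q|).
\end{equation}

\begin{lemma}\label{lem:kernel}
For all $z>0$, $q\ne0$ and $q'$,
\begin{equation}\label{key}
\|T(q,q')-T_0(q)\|\le\frac{C\kappa'}{(\kappa+\kappa')(1+|q|)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $A(q,q')$ and $d$ be the numerator and the denominator in (\ref{T}), and put
$\sigma=\kappa+\kappa'$. Then
\[
T(q,q')-T_0(q)=\frac{A(q,q')-A(q,0)+(q^2-d)\,T_0(q)}{d}.
\]
We have $d\ge\frac38(\kappa^2+\kappa'^2)\ge\frac3{16}\sigma^2$ and
$|q^2-d|\le\kappa'\sigma$. The first two bounds in (\ref{phi}) give
\[
\|A(q,q')-A(q,0)\|\le C\kappa'\min(1,\sigma)\le\frac{2C\kappa'\sigma}{1+|q|}.
\]
Together with the first bound in (\ref{T0}) this proves (\ref{key}).
\end{proof}

\begin{lemma}\label{lem:errors}
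There is a constant $C_2$, depending only on $v$, with the following property. For
$0<z<\rho<1$ there is an operator $K$ on $\mathcal H$ with $\|K\|_{HS}\le C_2$
such that for all $u\in\mathcal U$
\begin{gather}
Tu=K(\kappa u),\label{cross}\\
\bigl|(u,Tu)-\beta^2\mathcal T[u]\bigr|\le C_2\|\kappa u\|^2 .\label{diag}
\end{gather}
\end{lemma}

\begin{proof}
Since $\int u\,dq'=0$, subtracting $T_0(q)$ from the kernel does not change $Tu$.
So (\ref{cross}) holds with
$K(q,q')=[T(q,q')-T_0(q)]\,\chi_\Omega(q')/\kappa'$. The values of this kernel
have rank at most two, and (\ref{key}) gives
\[
\|K\|_{HS}^2\le C\int_{|q'|<1}\int_{\mathbb R^2}
\frac{dq\,dq'}{(q^2+q'^2)(1+q^2)}<\infty .
\]

For the same reason we may compute $(u,Tu)$ with the Hermitian kernel
\[
\widetilde T(q,q')=P\bigl[T(q,q')-T_0(q)-T_0(q')^*\bigr]P,\qquad q,q'\in\Omega .
\]
Let $|q'|<|q|$. We apply (\ref{key}) to the first two terms and (\ref{T0}) to the
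third. Since $|q'|\le\kappa'/\kappa$ on $\Omega$, the result is
\[
\bigl\|\widetilde T(q,q')+\tfrac43\beta^2\Pi(q_<)\bigr\|
\le\frac{C\kappa\kappa'}{\max(\kappa,\kappa')^2}.
\]
Taking adjoints, we get the same bound for $|q|<|q'|$. It remains to note that the
kernel $\max(\kappa,\kappa')^{-2}$ defines an operator of norm at most $4\pi$ on
$L^2(\Omega)$. This is Schur's test with the function $1/\kappa$:
\[
\int_\Omega\frac{dq'}{\kappa'\max(\kappa,\kappa')^2}
\le2\pi\int_0^\infty\frac{d\kappa'}{\max(\kappa,\kappa')^2}=\frac{4\pi}\kappa .
\]
Applying the norm bound to the function $\kappa|u|$ proves (\ref{diag}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rem}]
Define $b$ by $\pi\beta^2b=C_1+C_2+1$, and fix a positive
$\rho<\min(\rho_0,e^{-b})$. By (\ref{Dup}) and (\ref{diag}) we have
$\mathcal E_z[u]\le\beta^2\mathcal M_b[u]$ for $u\in\mathcal U$. This proves the
lower bound.

For the upper bound, write $f\in\mathcal H$ as $f=u+\xi$ with
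$u=\chi_\Omega Pf$. We restrict $f$ to the subspace of codimension two on which
$u\in\mathcal U$. On $\Omega$ we use (\ref{Dlow}). Outside $\Omega$ we use
\[
D(\kappa)\ge D(\rho)\ge a:=\min\bigl\{c,\ \rho^2(\pi\beta^2|\ln\rho|-C_1)\bigr\}>0 .
\]
This gives
\[
\mathcal E_z[f]\ge\int\kappa^2\bigl(\pi\beta^2|\ln\kappa|-C_1\bigr)|u|^2dq
+a\|\xi\|^2+(u,Tu)+2\real(\xi,Tu)+(\xi,T\xi).
\]
By (\ref{cross}), $2|(\xi,Tu)|\le\|\kappa u\|^2+\|K^*\xi\|^2$. Together with
(\ref{diag}) and the choice of $b$ this yields
\[
\mathcal E_z[f]\ge\beta^2\mathcal M_{-b}[u]+\bigl(\xi,(a+T-KK^*)\xi\bigr).
\]
Split $T=T_1+T_2$ as in Lemma~\ref{lem:BS}, with $\|T_2\|\le a/2$. Then
$a+T-KK^*\ge a/2+B$, where $B=T_1-KK^*$ has Hilbert--Schmidt norm bounded
uniformly in $z$. The operator $B$ has at most $4a^{-2}\|B\|_{HS}^2$ eigenvalues
below $-a/2$. Therefore
\[
\ind\mathcal E_z\le2+\ind\mathcal M_{-b}+4a^{-2}\|B\|^2_{HS}
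\le\ind\mathcal M_{-b}+C .\qedhere
\]
\end{proof}

\begin{remark}
The proof also determines the angular momenta of the levels. The reduction in
Lemma~\ref{lem:BS} commutes with rotations. A rotation $O$ of the plane sends
$u(q)$ to $Ou(O^{-1}q)$, so it acts on the functions (\ref{trial}) by
$V\mapsto OV$. Those with $V(t)$ proportional to $(1,\pm i)$ therefore have angular
momentum $\pm1$. Hence each of these two sectors contains at least
$\frac12\ind\mathcal M_b$ levels below $-z^2$. By (\ref{main}), each contains
$\frac4{3\pi}\ln|\ln z|+O(1)$ of them, and all other sectors together contain only
finitely many negative eigenvalues. In either of the two sectors the $n$-th level
thus obeys $\ln|\ln|E_n||=\frac{3\pi}4n+O(1)$. This is the double exponential law
of \cite{nms}, except that we do not prove that the $O(1)$ term converges.
\end{remark}

\end{document}
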